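\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{Pro}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Exm}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\mathbf k}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ot}{\otimes}

\title{Power Reductivity from a Determinant on the Big Cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Franjou and van der Kallen proved that Chevalley group schemes are power-reductive over every commutative ring. We give a short proof, in which the required invariants are the coefficients of an explicit determinant. Their invariance comes from Weyl's dimension formula over the complex numbers, and their nonvanishing modulo a prime from a sum over a finite field. No cohomology is used, and no theorem on modular representations of Chevalley groups. We include the deduction of finite generation of invariants over a Noetherian ring.

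\medskip\noindent
2020 Mathematics Subject Classification: 20G35; 20G05; 14L24; 13A50

\noindent
Keywords and Phrases: Chevalley group; power reductivity; Mumford's conjecture; big cell.
\end{abstract}

\section{Introduction}

For Chevalley groups, Hilbert's finiteness theorem holds over any Noetherian ring:

\begin{theorem}\label{fg}
Suppose that a Chevalley group scheme $G$ over a Noetherian ring $\kk$ acts rationally, by algebra automorphisms, on a commutative $\kk$-algebra $A$ of finite type. Then $A^G$ is also of finite type over $\kk$.
\end{theorem}

Here a Chevalley group scheme is the base change of a split connected reductive group scheme $G_\Z$ over $\Z$. In this generality the theorem is due to Franjou and van der Kallen \cite[Theorem 3]{FvdK}, after work of Seshadri \cite{Ses} and Thomason \cite{T}. They derive it from a property modelled on Mumford's conjecture.

\begin{Def}[\cite{FvdK}]\label{def}
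A flat affine group scheme $G$ over a commutative ring $\kk$ is \emph{power-reductive} if each surjection $\varphi:M\to L$ of rational $G$-modules, with $L$ cyclic over $\kk$ and $G$ acting trivially on $L$, induces a surjection
\[
(S^dM)^G\longrightarrow S^dL
\]
for some $d\geq1$.
\end{Def}

Their main result \cite[Theorem 12]{FvdK}, which we reprove, is:

\begin{theorem}[Mumford conjecture over any base]\label{main}
Over any commutative ring, all Chevalley group schemes are power-reductive.
\end{theorem}

Over a field this is Haboush's theorem \cite{H,D}. Haboush exhausts the functions on $G/T$ by tensor squares of Steinberg modules, and uses the irreducibility of these modules to produce a determinant. Seshadri \cite{Ses} carries that method over to a base ring, for free modules, and Alper \cite[\S9]{A} extends it to arbitrary modules. The proof in \cite{FvdK} is cohomological. Besides Steinberg modules, it calls on Kempf's theorem, a vanishing theorem from \cite{CPSvdK}, finite generation of the cohomology groups of $G_\Z$, and an induction through Weyl modules. Van der Kallen later observed that it suffices to treat free modules over $\Z_{(p)}$ \cite[Lemma 13, Remark 18]{vdK}. That case is then settled by Seshadri's theorem, or by part of the cohomological argument. Over fields there are also the approaches of Formanek and Procesi \cite{FP} and of Sastry and Seshadri \cite{SS}.

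The proof below writes the invariant down. After a formal reduction, $M$ is a lattice, $L=\Z$, and $m\in M$ is a vector of weight zero with $\varphi(m)=1$. Let $N$ be the number of positive roots, let $\sigma\neq0$ be the equation of the big cell $U^-B^+$, and let $q$ be a large power of a prime $p$. For $x,y$ in $G$, put
\[
K(x,y)=\sigma(x^{-1}y)^{q-1}\,xum
\qquad\text{when } x^{-1}y\in uB^+,\ u\in U^-.
\]
The invariant is $\det\bigl(K(x_i,y_j)\bigr)_{1\leq i,j\leq q^N}$. Two independent verifications remain: invariance, which is checked on complex points, and nonvanishing of its image under $\varphi$, which is checked at one $\F_q$-point. We need neither the quotient $G/T$, nor Steinberg modules and their integral forms, nor any vanishing theorem. The inputs are the basic structure of $G$ and highest weight theory over $\C$.

Several ideas are borrowed. Starting from a vector of weight zero and aiming at a determinant of size $q^N$ is Haboush's idea, and $K$ is an explicit form of his map into a tensor square. The reduction to lattices adapts an argument of Serre \cite[Proposition 3]{Ser}, used for the same purpose in \cite{vdK}. Lemma~\ref{nonzero}, which takes the place of the irreducibility theorem, is a matrix form of Steinberg's results \cite{St1,St2}. Its short proof, given in full, rests on a rank one sum familiar from Hecke algebras in the defining characteristic; compare \cite{CL} and the work of Sin on oppositeness matrices \cite{Sin}. What we contribute is the direct route from the formula to the theorem.

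Section~\ref{hilbert} deduces Theorem~\ref{fg} from Theorem~\ref{main}, and Section~\ref{mumford} proves Theorem~\ref{main}. Section~\ref{generalities} states the textbook facts about $G$ that we use, and proves two standard lemmas.

\section{From power reductivity to Hilbert's 14th}\label{hilbert}

This section is Nagata's argument \cite{N}, as arranged in \cite[2.4]{Sp} and \cite{FvdK,vdK}. It is included for completeness, and Section~\ref{mumford} does not depend on it.

Throughout the paper, group schemes are flat and affine, and modules are rational. So kernels and images of $G$-maps are $G$-modules, and taking invariants is left exact. Over a Noetherian ring, each $G$-module is the filtered union of its $G$-submodules that are finitely generated over the ring \cite[Proposition 2]{Ser}.

\begin{Pro}[Lifting powers]\label{lift}
Let a power-reductive $G$ act on a commutative $\kk$-algebra $A$, and let $J$ be a $G$-stable ideal. Each $a\in(A/J)^G$ has a power in the image of $A^G$.
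\end{Pro}

\begin{proof}
Apply Definition~\ref{def} to $L=\kk a$ and to its preimage $M$ in $A$. Some invariant of $S^dM$ maps to $a^d\in S^dL$. Take its image under the multiplication $S^dM\to A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fg}, given Theorem~\ref{main}]
Suppose first that $A=\bigoplus_{i\geq0}A_i$ is graded by $G$-submodules, and that $A_0$ is the image of $\kk$. By Noetherian induction, we may assume that $(A/J)^G$ is of finite type for each nonzero homogeneous $G$-stable ideal $J$. By Proposition~\ref{lift} it is integral, hence finite, over its subalgebra $A^G/J^G$. The Artin--Tate lemma then shows that $A^G/J^G$ is of finite type, hence Noetherian.

If $A^G=A_0$ we are done. Otherwise choose a nonzero homogeneous invariant $a$ of positive degree, with annihilator $I$ in $A$. The ideal $(aA)^G\cong(A/I)^G$ of $A^G$ is finitely generated: this is clear if $I=0$, and was just shown if $I\neq0$. The quotient $A^G/(aA)^G$ is Noetherian. So the ideal $\bigoplus_{i>0}A_i^G$ has finitely many homogeneous generators, and these generate the algebra $A^G$.

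In general, choose a finitely generated $G$-submodule $V$ of $A$ that contains $1$ and generates the algebra. The graded case applies to the subalgebra $R=\bigoplus_{i\geq0}V^it^i$ of $A[t]$. Each $a\in A^G$ lies in some $V^i$, and then $at^i\in R^G$. Thus $t\mapsto1$ maps $R^G$ onto $A^G$.
\end{proof}

\section{Proof of Mumford's conjecture over any base}\label{mumford}

Let $G$ be a Chevalley group scheme over $\kk$, and let $\varphi:M\to L$ be as in Definition~\ref{def}. By a \emph{lattice} we mean a $G_\Z$-module that is free of finite rank over $\Z$. The dual of a lattice $C$ is written $C^\#$.

\subsection{Reduction to lattices}

Since $M\ot_\kk\kk[G]=M\ot_\Z\Z[G]$, any $G$-module is a $G_\Z$-module, with the same invariants. Choose a generator $\ell$ of $L$ and a preimage $m\in M$. Let $G_\Z$ act on $\Z[G]$ by left translation. The orbit map $g\mapsto gm$ is then an invariant of $M\ot_\Z\Z[G]$, and $\varphi\ot1$ sends it to $\ell\ot1$.

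Now $\Z[G]$ is torsion-free, so it is the filtered union of its sublattices $C$ that contain $1$. Tensor products and invariants commute with filtered colimits. Hence, for some such $C$, there is an invariant of $M\ot_\Z C$ with image $\ell\ot1$ in $L\ot_\Z C$. In other words, there is a $G_\Z$-map
\[
\mu:C^\#\to M\qquad\text{with}\qquad \varphi(\mu(\xi))=\xi(1)\,\ell .
\]
The $G_\Z$-map $\varepsilon:C^\#\to\Z$, $\xi\mapsto\xi(1)$, is onto, as one sees by taking for $\xi$ the evaluation at the identity of $G$. If $S^d\varepsilon$ sends an invariant of $S^d(C^\#)$ to $1$, then $\mu$ carries it to an invariant of $S^d_\kk M$ that lifts the generator $\ell^d$ of $S^d_\kk L$. So we may replace $\varphi$ with $\varepsilon$.

From now on $\kk=L=\Z$, and $M$ is a lattice. If $X$ is a smooth affine $\Z$-scheme, such as a power of $G$, an element of $M\ot\Z[X]$ is determined by the function $X(\C)\to M\ot\C$ it defines. Thus identities may be checked on complex points. In particular, a vector in a lattice is invariant as soon as $G(\C)$ fixes it.

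\subsection{Reduction to the simply connected case}

We argue as in \cite[3.5]{FvdK}. Let $T$ be a split maximal torus and $Z\subset T$ the center of $G$. The map $\varphi$ kills the weight spaces of nonzero weight. So $M^T$ maps onto $\Z$, and we may replace $M$ with the $G/Z$-lattice $M^Z\supset M^T$. Let $\tilde G$ be the simply connected cover of $G/Z$. Both $G(\C)$ and $\tilde G(\C)$ map onto $(G/Z)(\C)$, so they have the same invariants in each $S^dM$. We therefore assume that $G$ is semisimple and simply connected.

\subsection{Reduction to one prime}

Write $\varphi$ also for the ring homomorphism $S^*M\to\Z$ that extends $\varphi$. We seek a homogeneous invariant $P$ of positive degree with $\varphi(P)=1$. It suffices to prove:

\begin{Pro}\label{prime}
For each prime $p$, there is a homogeneous invariant $P\in S^*M$ of positive degree such that $p$ does not divide $\varphi(P)$.
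\end{Pro}

Indeed, there are then finitely many homogeneous invariants of positive degree whose images have greatest common divisor $1$. This remains so when we raise them to powers of one common degree. An integral linear combination of these powers has image $1$.

\subsection{Notations}

Let $B^\pm=TU^\pm$ be opposite Borel subgroups, the roots of $U^+$ being the positive ones, and let $\Omega=U^-TU^+$ be the big cell. Let $N$ be the number of positive roots and $\rho$ their half sum. As $G$ is simply connected, $\rho$ is a character of $T$. We extend it to $B^\pm$, trivially on $U^\pm$. The letters $u^\pm$, $b^\pm$, $\tau$ denote points of $U^\pm$, $B^\pm$, $T$. For a simple root $\alpha$, let $z_\alpha(t)$ be the image of
$\left(\begin{smallmatrix}t&-1\\1&0\end{smallmatrix}\right)$
under the homomorphism $\SL_2\to G$ attached to $\alpha$.

The next two lemmas are standard. Their proofs are in Section~\ref{generalities}.

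\begin{Lem}[Equation of the big cell]\label{sigma}
There is a function $\sigma\in\Z[G]$ with $\sigma(1)=1$ such that:
\begin{enumerate}
\item[(a)] $\sigma(b^-gb^+)=\rho(b^-)\,\sigma(g)\,\rho(b^+)$;
\item[(b)] $\sigma(gz_\alpha(t))=t\,\sigma(g)+\sigma(gz_\alpha(0))$ for each simple root $\alpha$;
\item[(c)] $\Z[\Omega]=\Z[G][1/\sigma]$.
\end{enumerate}
\end{Lem}

\begin{Lem}\label{count}
\begin{enumerate}
\item[(a)] For $n\geq0$, both spaces
\[
E_n^\pm=\{h\in\C[G]\mid h(gb^\pm)=\rho(b^\pm)^{\pm n}h(g)\text{ for all }g,\ b^\pm\}
\]
have dimension $(n+1)^N$.
\item[(b)] Let $s_{\alpha_1}\cdots s_{\alpha_N}$ be a reduced expression of the longest element of the Weyl group, and put $\dot w_0=z_{\alpha_1}(0)\cdots z_{\alpha_N}(0)$. Then
\[
(t_1,\dots,t_N)\longmapsto z_{\alpha_1}(t_1)\cdots z_{\alpha_N}(t_N)
\]
is a bijection from $\F_q^N$ to $U^+(\F_q)\dot w_0$, for each prime power $q$.
\end{enumerate}
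\end{Lem}

\subsection{The determinant}

Fix a prime $p$, and choose $m\in M^T$ with $\varphi(m)=1$. The formula $f(u^-\tau u^+)=u^-m$ defines an element $f$ of $M\ot\Z[\Omega]$. We have $\varphi\circ f=1$. Because $T$ fixes $m$, we also have $f(b^-b^+)=b^-m$, and so
\[
f(b^-gb^+)=b^-f(g)\qquad\text{for } g\in\Omega .
\]
By Lemma~\ref{sigma}(c), there is a power $q>1$ of $p$ such that $F=\sigma^{q-1}f$ lies in $M\ot\Z[G]$. Define $K\in M\ot\Z[G\times G]$ by
\[
K(x,y)=x\,F(x^{-1}y).
\]
The properties of $f$ and Lemma~\ref{sigma}(a) give the following identities for $x^{-1}y\in\Omega$, hence everywhere by density:
\begin{align}
K(gx,gy)&=g\,K(x,y),\label{equivariant}\\
K(xb^-,yb^+)&=\rho(b^-)^{1-q}\rho(b^+)^{q-1}K(x,y),\label{semi}\\
\varphi(K(x,y))&=\sigma(x^{-1}y)^{q-1}.\label{image}
\end{align}
Put $d=q^N$. For $\mathbf x=(x_1,\dots,x_d)$ and $\mathbf y=(y_1,\dots,y_d)$ in $G^d$, let
\[
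D(\mathbf x,\mathbf y)=\det\bigl(K(x_i,y_j)\bigr)_{1\leq i,j\leq d},
\]
the entries being multiplied in the symmetric algebra of $M$. Thus $D$ belongs to $S^dM\ot\Z[G^{2d}]$.

\begin{Lem}[Invariance]\label{invariant}
For all $\mathbf x,\mathbf y\in G(\C)^d$, the vector $D(\mathbf x,\mathbf y)$ of $S^dM\ot\C$ is fixed by $G(\C)$.
\end{Lem}

\begin{proof}
Fix $\mathbf x$. A determinant is multilinear and alternating in its columns. So, by \eqref{semi}, each coordinate of $\mathbf y\mapsto D(\mathbf x,\mathbf y)$ is an alternating tensor in $(E^+_{q-1})^{\ot d}$. By Lemma~\ref{count}(a), the dimension of $E^+_{q-1}$ is $d$, so the alternating tensors form a line. The group $G(\C)$ acts on this line by left translation, and it acts trivially because it is perfect. Hence $D(\mathbf x,g\mathbf y)=D(\mathbf x,\mathbf y)$. The same argument, with rows and $E^-_{q-1}$, gives $D(g\mathbf x,\mathbf y)=D(\mathbf x,\mathbf y)$. Now \eqref{equivariant} yields
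\[
g\,D(\mathbf x,\mathbf y)=D(g\mathbf x,g\mathbf y)=D(\mathbf x,\mathbf y).\qedhere
\]
\end{proof}

The group $\Gamma=U^+(\F_q)$ has order $q^N=d$, so its elements can index our rows and columns.

\begin{Lem}[Nonvanishing]\label{nonzero}
The matrix $\bigl(\sigma(u^{-1}v\dot w_0)^{q-1}\bigr)_{u,v\in\Gamma}$ is invertible over $\F_q$.
\end{Lem}

\begin{proof}
It is the matrix of right multiplication by $\sum_{u\in\Gamma}\sigma(u\dot w_0)^{q-1}u$ on the group algebra $\F_q\Gamma$. Since $\Gamma$ is a $p$-group, the augmentation ideal is nilpotent. So it suffices to show that this element has nonzero augmentation.

For $a,c\in\F_q$ we have $\sum_{t\in\F_q}(at+c)^{q-1}=-a^{q-1}$: both sides are $-1$ if $a\neq0$, and $0$ if $a=0$. By Lemma~\ref{sigma}(b), therefore,
\[
\sum_{t\in\F_q}\sigma(gz_\alpha(t))^{q-1}=-\sigma(g)^{q-1}\qquad\text{for } g\in G(\F_q).
\]
Use Lemma~\ref{count}(b), and sum successively over $t_N,\dots,t_1$:
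\[
\sum_{u\in\Gamma}\sigma(u\dot w_0)^{q-1}
=\sum_{t_1,\dots,t_N}\sigma\bigl(z_{\alpha_1}(t_1)\cdots z_{\alpha_N}(t_N)\bigr)^{q-1}=(-1)^N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prime}]
As $\Z[G^{2d}]$ is torsion-free, we may write $D=\sum_rP_r\ot h_r$, with $P_r\in S^dM$ and with $h_r\in\Z[G^{2d}]$ linearly independent over $\Z$. The $h_r$ are then linearly independent over $\C$ as functions on $G(\C)^{2d}$. So each $P_r$ is invariant, by Lemma~\ref{invariant}. From \eqref{image} we get the identity
\[
\sum_r\varphi(P_r)\,h_r(\mathbf x,\mathbf y)=\det\bigl(\sigma(x_i^{-1}y_j)^{q-1}\bigr)
\qquad\text{in }\Z[G^{2d}].
\]
Evaluate it at an $\F_q$-point where the $x_i$ enumerate $\Gamma$ and $y_j=x_j\dot w_0$. By Lemma~\ref{nonzero} the right side is nonzero. Hence some $\varphi(P_r)$ is prime to $p$.
\end{proof}

Theorem~\ref{main} is now proved.

\begin{Exm}
Let $\SL_2$ act by conjugation on $2\times2$ matrices $X$. Let $M$ consist of the linear forms in $X$, and let $\varphi$ be evaluation at the identity matrix, as in \cite[2.3.1]{FvdK}. The trace is an invariant with image $2$, so only $p=2$ is at issue. Here $\sigma(g)=g_{11}$. For $m=X_{11}$ we find $f(g)=X_{11}+X_{12}\,g_{21}/g_{11}$, so we may take $q=2$. Then $K(x,y)=(x^{-1}Xy)_{11}$, and $D$ is $\det X$ times a function of $(\mathbf x,\mathbf y)$. The construction returns the invariant $\det X$.
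\end{Exm}

\section{Generalities}\label{generalities}

\subsection{Textbook facts}

Besides the existence of adjoint quotients and simply connected covers, we use the following facts on a simply connected semisimple Chevalley group scheme $G$ over $\Z$. For (i) and (ii) see \cite[II.1]{J}. For (iii) see \cite[II.2, II.5]{J} and \cite[24.3]{Hu}.

\begin{enumerate}
\item[(i)] The scheme $G$ is smooth and affine, with geometrically integral fibers, and $G(\C)$ is perfect. Multiplication identifies $U^-\times T\times U^+$ with an open subscheme $\Omega$. Each point of $G$ over an algebraically closed field has the form $u^-\dot wu^+$, with $\dot w$ normalizing $T$ (Bruhat decomposition).

\item[(ii)] The homomorphism $\SL_2\to G$ attached to a root $\alpha$ restricts to the coroot $\alpha^\vee$ on the diagonal torus, and to a parametrization $e_\alpha$ of the root subgroup on the upper unitriangular matrices. For $\alpha$ simple, $z_\alpha(0)$ represents the reflection $s_\alpha$, and conjugates $e_\beta(t)$ to $e_{s_\alpha\beta}(\pm t)$. Multiplication, in any order, identifies the product of the positive root subgroups with $U^+$.

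\item[(iii)] For each dominant weight $\lambda$ there is an irreducible complex representation $V(\lambda)$ of highest weight $\lambda$. The functions $h\in\C[G]$ with $h(gb^-)=\lambda(b^-)^{-1}h(g)$ form a copy of $V(\lambda)$, and those with $h(gb^+)=\lambda(b^+)h(g)$ form a copy of its dual (Borel--Weil). Weyl's formula reads
\[
\dim V(\lambda)=\prod_{\alpha>0}\frac{\langle\lambda+\rho,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}.
\]
\end{enumerate}

\subsection{Proofs of the standard lemmas}

\begin{proof}[Proof of Lemma~\ref{sigma}]
Let $v$ be a highest weight vector of $V(\rho)$. Let $\xi$ be the linear form with $\xi(v)=1$ that kills the other weight spaces, and put $\sigma(g)=\xi(gv)$. Then (a) holds over $\C$. For $\alpha$ simple we have $\langle\rho,\alpha^\vee\rangle=1$, so $v$ generates the standard representation of the corresponding $\SL_2(\C)$. Thus $z_\alpha(t)v=tv+z_\alpha(0)v$, which gives (b) over $\C$.

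The restriction of $\sigma$ to $\Omega$ is $u^-\tau u^+\mapsto\rho(\tau)$, a unit of $\Z[\Omega]$. For each prime $p$ the restriction $\F_p[G]\to\F_p[\Omega]$ is injective, by (i). So $\Z[\Omega]/\Z[G]$ is torsion-free, and embeds in $\C[\Omega]/\C[G]$. It follows that $\sigma\in\Z[G]$, and that (a) and (b) hold over $\Z$.

For (c), it remains to see that a geometric point $g=u^-\dot wu^+$ with $\sigma(g)\neq0$ lies in $\Omega$. By (a) we have $\sigma(\dot w)\neq0$ and
\[
\rho(\tau)\,\sigma(\dot w)=\sigma(\tau\dot w)=\sigma(\dot w)\,\rho(\dot w^{-1}\tau\dot w)
\]
for all $\tau$. So $\dot w$ fixes the regular weight $\rho$. Hence $\dot w\in T$ and $g\in\Omega$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{count}]
For (a), apply (iii) to $\lambda=n\rho$: each of the $N$ factors equals $n+1$. For (b), note that $z_\alpha(t)=e_\alpha(t)z_\alpha(0)$. By (ii),
\[
z_{\alpha_1}(t_1)\cdots z_{\alpha_N}(t_N)=e_{\beta_1}(\pm t_1)\cdots e_{\beta_N}(\pm t_N)\,\dot w_0,
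\qquad \beta_i=s_{\alpha_1}\cdots s_{\alpha_{i-1}}\alpha_i .
\]
For a reduced expression of the longest element, the $\beta_i$ run once through the positive roots. The last assertion of (ii) finishes the proof.
\end{proof}

\end{document}
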